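\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{statementA}{Statement A}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\Sol}{\mathcal{S}}

\begin{document}
\title{Failure of BMO Estimates for the $H^{\infty}(\B_n)$ Corona Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costea, Sawyer and Wick stated that the equation $\sum f_jg_j=h$ with bounded corona data on the unit ball $\B_n$ always has a solution in $BMOA(\B_n)$. We show that this statement is false for every $n\geq2$. There are two generators for which $f_1g_1+f_2g_2=1$ has no solution even in the Bloch space. The proof has two parts. An oscillating perturbation of the data shows that Bloch estimates imply $H^\infty$ estimates. These are then ruled out by a short, self-contained version of a recent argument of Pan, Wang and Yu. No integral kernels or $\overline\partial$ estimates are used.
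\end{abstract}

\maketitle

\section{Introduction}

Carleson's corona theorem of 1962 \cite{Car} concerns the B\'ezout equation
\begin{equation}\label{bezout}
\sum_{j=1}^{N}f_j(z)g_j(z)=h(z),
\end{equation}
where $h$ and the generators $g_j$ are bounded holomorphic functions with
\begin{equation}\label{data}
0<\delta^2\leq\sum_{j=1}^{N}|g_j(z)|^2\leq1 .
\end{equation}
On the unit disc $\D$ it provides a bounded holomorphic solution when $N$ is finite. Rosenblum \cite{Ros} and Tolokonnikov \cite{Tol} extended this to $N=\infty$, with a bound depending only on $\delta$ and $\|h\|_\infty$.

On the ball $\B_n$ with $n\geq2$, the $\overline\partial$ method gives less. Varopoulos \cite{Var} proved $BMO$ estimates for the $\overline\partial$ equation attached to two generators, and Andersson and Carlsson \cite{AnCa} treated any number of generators. In both cases a $BMO$ function must still be multiplied by the generators to produce $f$, and such a product need not lie in $BMO$. The main theorem of Costea, Sawyer and Wick \cite[Theorem 1]{CSW} asserts that this loss can be avoided.

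\begin{statementA}
There is a constant $C_{n,\delta}$ such that, for every $g\in H^\infty(\B_n;\ell^2)$ satisfying \eqref{data} with $N=\infty$ and every $h\in H^\infty(\B_n)$, equation \eqref{bezout} has a solution with $\|f\|_{BMOA(\B_n;\ell^2)}\leq C_{n,\delta}\|h\|_\infty$.
\end{statementA}

For $n=1$ this follows from \cite{Ros,Tol}. Our aim was a simpler proof for $n\geq2$. No such proof can be given, because Statement A is false in these dimensions.

\begin{theorem}\label{main}
For every $n\geq2$ there are $g_1,g_2\in H^\infty(\B_n)$ with
\[
\tfrac1{64}\leq|g_1(z)|^2+|g_2(z)|^2\leq1,\qquad z\in\B_n,
\]
such that $f_1g_1+f_2g_2=1$ has no solution with $f_1,f_2$ in the Bloch space. In particular it has no solution in $BMOA(\B_n)$.
\end{theorem}

Taking $h=1$ and $g_j=0$ for $j\geq3$ contradicts Statement A, whatever constant is allowed. Remark \ref{gap} indicates where the proof in \cite{CSW} appears to break down.

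The first step, Proposition \ref{bloch}, shows that Statement A would imply the full two-generator corona theorem on the ball. We have not seen this implication elsewhere. Very recently Pan, Wang and Yu \cite{PWY} gave counterexamples to the corona theorem on the ball, the polydisc and many other domains, so their theorem and Proposition \ref{bloch} already refute Statement A. Since \cite{PWY} is a long and recent preprint, and our conclusion contradicts a published theorem, we prove directly the case that we need, Proposition \ref{nocorona}.

The scheme of that proof is due to Pan, Wang and Yu. One assumes a uniform bound for the solutions and selects an extremal value that data can force on them. One then inserts copies of nearly extremal data near the boundary of a curve, and deforms the data so as to join different curves. In \cite{PWY} this is done for Taylor coefficients of all orders along general curves in a Hartogs domain, and the contradiction is reached on a Riemann surface of Cole's type. We use only point values along complex lines in the ball. This is made possible by a star-shaped target, by the chains of lines in Lemma \ref{chain}, and by formula \eqref{glue}, a variant of barycentric Lagrange interpolation. The final averaging is Cole's idea (see \cite[Chapter 4]{Gam}). The nets in Lemma \ref{net} are dominating sequences in the sense of \cite{BSZ}, and Lemma \ref{baire} is a form of Birkhoff's transitivity argument.

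\section{Preliminaries}

We write $\B=\B_2$ and $f\cdot g=f_1g_1+f_2g_2$. A \emph{solution for} $g:\B\to\C^2$ is a holomorphic $f:\B\to\C^2$ with $f\cdot g=1$. Unless stated otherwise, convergence of functions is locally uniform in $\B$.

For open $W\subset\C^2$, let $\Hol(\B,W)$ be the set of holomorphic maps $\B\to W$. We call $g\in\Hol(\B,W)$ \emph{regular} if it is holomorphic near $\overline\B$ and $g(\overline\B)\subset W$. The dilates $g(rz)$, $0<r<1$, of any $g\in\Hol(\B,W)$ are regular.

\subsection{BMO and the Bloch space}

Let $\varphi_a$ be the involutive automorphism of $\B_n$ exchanging $0$ and $a$, and let $\beta(z,w)=\tanh^{-1}|\varphi_z(w)|$ be the Bergman distance. The Bloch space consists of the holomorphic functions with
\[
\|f\|_{\mathcal B}=\sup_{z\neq w}\frac{|f(z)-f(w)|}{\beta(z,w)}<\infty .
\]
This seminorm is invariant under automorphisms, and does not increase on restriction from $\B_n$ to $\B_2\times\{0\}$. All we need about $BMOA$ is the standard inequality $\|f\|_{\mathcal B}\leq C_n\|f\|_{BMOA}$; see \cite[Chapters 3 and 5]{Zhu}.

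\subsection{The target domains}

For $|\omega|=1$ put
\begin{equation}\label{discs}
\Psi_\omega(\lambda)=\tfrac12\left(\lambda-\tfrac12,\ \omega\lambda\right),\qquad\lambda\in\D .
\end{equation}
All these discs pass through $x_0=(-\frac14,0)$, and $\frac1{32}\leq|\Psi_\omega|^2\leq\frac{13}{16}$. Define
\[
V=x_0+\tfrac1{40}\B,\qquad
U=\bigcup_{|\omega|=1}\left(\Psi_\omega(\D)+\tfrac1{40}\B\right),\qquad
U'=\bigcup_{|\omega|=1}\left(\Psi_\omega(\D)+\tfrac1{20}\B\right).
\]
Then $U+\frac1{40}\B\subset U'\subset\{\frac18<|y|<1\}$. Both $U$ and $U'$ are unions of convex sets containing $V$, so they are star-shaped with respect to every point of $V$.

\begin{lemma}\label{cutoff}
Let $W$ be $U$ or $U'$, let $x\in V$, and let $g\in\Hol(\B,W)$ be regular. There is a function $\chi$, holomorphic in an open disc $\Delta\supset\overline\D$, with $\chi(1)=1$ and a zero of order four at $0$, such that
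\[
x+\chi(w)\,(g(z)-x)\in W,\qquad w\in\Delta,\ z\in\overline\B .
\]
\end{lemma}

\begin{proof}
The set $x+[0,1](g(\overline\B)-x)$ is compact in $W$. Hence $x+s(g(z)-x)\in W$ for all $z\in\overline\B$ and all $s$ in a thin convex neighborhood of $[0,1]$ in $\C$. Let $\psi$ map $\D$ conformally onto this neighborhood with $\psi(0)=0$, and take $\chi(w)=\psi(\psi^{-1}(1)w^4)$.
\end{proof}

\subsection{Nets on complex lines}

A \emph{line} is a nonempty intersection of $\B$ with a complex affine line. It is a round disc $L$ whose boundary circle $\partial L$ lies in $\partial\B$. Automorphisms take lines to lines, and any line with a marked point can be moved to $L_*=\{z_2=0\}$ with the point $0$ \cite[Chapter 2]{Rud}. We write $\Phi=(\Phi^1,\Phi^2)$ for the components of an automorphism.

\begin{lemma}\label{net}
Let $L_0,\dots,L_m$ be lines with pairwise disjoint boundary circles, and let $0<\eta<1$. There are $r\in(1-\eta,1)$, a countable set $A=A_0\cup\dots\cup A_m$ with $A_i\subset L_i$, and automorphisms $\Phi_a$ with $\Phi_a(a)=0$ and $\Phi_a(L_i)=L_*$ for $a\in A_i$, such that
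\[
\Omega_a=\{z\in\B:|\Phi_a^1(z)|<r\}\qquad\text{and}\qquad\rho_a=|\Phi_a^2|^4
\]
have the following properties.
\begin{enumerate}
\item[(a)] The sets $\Omega_a$ are pairwise disjoint and have diameter less than $\eta$. For $a\in A_i$, the set $\Omega_a$ lies within distance $\eta$ of $\partial L_i$.
\item[(b)] The series $\sum_a\rho_a$ converges locally uniformly, and $\sum_{a:\,z\notin\Omega_a}\rho_a(z)<\eta$ for every $z\in\B$.
\item[(c)] A bounded pluriharmonic function that is at least $t$ on $A$ is at least $t$ on $L_0\cup\dots\cup L_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider $L_*$, identified with $\D$. Let $R>1$ and $r=\tanh R$. Let $A$ be a maximal subset of $\D$ with mutual $\beta$-distances at least $2R$, and let
\[
\Phi_a(z)=\varphi_a(z)=\left(\frac{a-z_1}{1-\overline az_1},\ -\frac{\sqrt{1-|a|^2}\,z_2}{1-\overline az_1}\right).
\]
The sets $\Omega_a=\{z\in\B:\beta(z_1,a)<R\}$ are disjoint. Their diameters tend to $0$ as $|a|\to1$, since $|z_2|^2<1-|z_1|^2$. Also
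\[
\rho_a(z)\leq(1-|\Phi_a^1(z)|^2)^2=\cosh^{-4}\beta(z_1,a).
\]
The $\beta$-discs of radius $1$ about the points of $A$ are disjoint. Comparing each term with its integral over such a disc against the invariant measure, we get
\[
\sum_{a:\,z\notin\Omega_a}\rho_a(z)\leq K\int_{\beta(0,w)\geq R-1}(1-|w|^2)^2\,\frac{dA(w)}{(1-|w|^2)^2}
\]
with $K$ absolute. The right side tends to $0$ as $R\to\infty$. The same comparison gives $\sum_a(1-|a|^2)^2<\infty$, so $\sum_a\rho_a$ converges locally uniformly.

By maximality, every point of $\D$ is within $\beta$-distance $2R$ of $A$. So every point of $\partial\D$ is a nontangential limit of points of $A$, even after finitely many are removed. A bounded harmonic function is the Poisson integral of its nontangential limits, which exist almost everywhere. This gives (c).

Now choose $R$ so that $r>1-\eta$ and the sum above is less than $\eta/(m+1)$. Transport the construction to each $L_i$ by a fixed automorphism. The sets $\Omega_a$ belonging to $L_i$ shrink and accumulate only on $\partial L_i$. As these circles are disjoint, (a) holds after finitely many points are discarded.
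\end{proof}

\subsection{Chains of lines}

The next lemma uses two classical theorems.

The Chow--Rashevskii theorem \cite[Chapter 5]{AgSa} states that if smooth vector fields and their brackets span each tangent space of a connected manifold, then any two points are joined by finitely many arcs of integral curves of these fields.

Cartan's extension theorem \cite[Chapter VIII]{GuRo} states that every holomorphic function on a closed analytic subset of a ball extends holomorphically to the ball. By the open mapping theorem for Fr\'echet spaces, a sequence tending uniformly to $0$ on the subset has extensions tending to $0$ locally uniformly in the ball.

\begin{lemma}\label{chain}
Let $Z$ be a finite, possibly empty, union of lines, and let $L_1,\dots,L_m$, $m\geq1$, be lines whose closures miss $\overline Z$. For large $k$ there are functions $b_k$, holomorphic near $\overline\B$, such that
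\[
b_k\to1,\qquad\limsup_{k\to\infty}\ \sup_{\overline\B}|b_k|\leq1,\qquad b_k=1\text{ on }Z,
\]
and $b_k$ vanishes on a nonempty finite union of lines $H^{k}$ for which $H^{k}\cup L_1\cup\dots\cup L_m$ is connected.
\end{lemma}

\begin{proof}
The set $\partial\B\setminus\overline Z$ is the complement of finitely many circles in a three-sphere, so it is connected. The vector fields $J\zeta=(-\overline{\zeta_2},\overline{\zeta_1})$ and $iJ\zeta$ have bracket $\pm2i\zeta$, and these three fields span the tangent space. The integral curves of the first two have the form $\zeta\cos t+\zeta'\sin t$ with $\langle\zeta,\zeta'\rangle=0$. Choose $\xi_i\in\partial L_i$. By the Chow--Rashevskii theorem there is a path $\gamma$ in $\partial\B\setminus\overline Z$ through all the $\xi_i$ that consists of finitely many such arcs.

Subdivide $\gamma$ by $O(k)$ points $\zeta_j$, including the corners and the $\xi_i$, so that $\langle\zeta_j,\zeta_{j+1}\rangle=\cos\alpha_j$ with $0\leq\alpha_j\leq1/k$. Put
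\[
c=\cos(1/k),\qquad H_j=\{z\in\B:\langle z,\zeta_j\rangle=c\},\qquad H^k=\bigcup_jH_j .
\]
The lines $H_j$ and $H_{j+1}$ share the point $c(\zeta_j+\zeta_{j+1})/(1+\cos\alpha_j)$, whose norm is $c/\cos(\alpha_j/2)<1$. The function $\langle\cdot,\xi_i\rangle$ maps $L_i$ onto a round disc in $\D$ tangent to $\partial\D$ at $1$. This disc contains $c$ for large $k$, so $L_i$ meets $H^k$. Thus the required union is connected.

The product
\[
B_k(z)=\prod_j\frac{c-\langle z,\zeta_j\rangle}{1-c\langle z,\zeta_j\rangle}
\]
is holomorphic near $\overline\B$, is bounded by $1$ on $\overline\B$, and vanishes on $H^k$. It has $O(k)$ factors, and
\[
1-\frac{c-w}{1-cw}=\frac{(1-c)(1+w)}{1-cw},\qquad1-c=O(k^{-2}).
\]
Hence $B_k\to1$ uniformly on every compact subset of $\C^2$ on which $\langle z,\zeta\rangle\neq1$ for all $\zeta\in\gamma$. This applies to compact subsets of $\B$ and to a neighborhood of $\overline Z$.

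Extend the lines of $Z$ to a slightly larger ball, staying within that neighborhood. Cartan's theorem, applied to $1/B_k-1$, gives functions $h_k$ holomorphic in the larger ball, with $h_k\to1$ uniformly on $\overline\B$ and $h_kB_k=1$ on $Z$. Take $b_k=h_kB_k$.
\end{proof}

\section{Bloch Solutions and Bounded Solutions}

If $f\cdot g=1$ and $f$ has bounded oscillation on some set, then $f$ cannot be large there unless $g$ stays close to a hyperplane. We exploit this by making $g$ oscillate.

\begin{proposition}\label{bloch}
Let $W,W'$ be open sets with $W+2\varepsilon\B\subset W'\subset\B$. Suppose that every element of $\Hol(\B,W')$ is a limit of holomorphic maps $\B\to\overline\B$ that have solutions with $\|f\|_{\mathcal B}\leq M$. Then every $g\in\Hol(\B,W)$ has a solution with $|f|\leq C=7(1+4M)/\varepsilon$.
\end{proposition}

\begin{proof}
By dilation and Montel's theorem we may assume that $g$ is regular. Let $\zeta_1,\dots,\zeta_m$ be unit vectors, no two proportional, and put
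\[
w_k(z)=\varepsilon\sum_{j=1}^m\left(\langle z,\zeta_j\rangle^{k},\ \langle z,\zeta_j\rangle^{2k}\right).
\]
There is $\kappa<1$ such that at each point of $\overline\B$ at most one of the numbers $|\langle z,\zeta_j\rangle|$ exceeds $\kappa$. So for large $k$ we have $|w_k|<2\varepsilon$ and $g+w_k\in\Hol(\B,W')$.

Let $r_k=2^{-1/k}$. By hypothesis there are $g^k:\B\to\overline\B$ and a solution $f^k$ for $g^k$ with
\[
\|f^k\|_{\mathcal B}\leq M,\qquad|g^k-g-w_k|<1/k\quad\text{on }r_k\overline\B .
\]
Fix $j$ and $\lambda$ with $|\lambda|=r_k$, and set $p_l=e^{2\pi il/(3k)}\lambda\zeta_j$ for $l=0,1,2$. Then
\[
\beta(p_l,p_0)\leq\frac{4\pi}{3k}\,\frac{r_k}{1-r_k^2}\leq\frac{2\pi}{3\log2}<4 .
\]
Since $f^k(p_l)\cdot g^k(p_l)=1$, the vector $v=f^k(p_0)$ satisfies $|v\cdot g^k(p_l)|\leq1+4M$. On the other hand, with $\omega=e^{2\pi i/3}$,
\[
g^k(p_l)=g(p_0)+\varepsilon\left(\omega^l\lambda^k,\ \omega^{2l}\lambda^{2k}\right)+o(1)
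\]
as $k\to\infty$, uniformly in $\lambda$. Average $v\cdot g^k(p_l)$ over $l$ with weights $\omega^{-l}$, and then with weights $\omega^{-2l}$. As $|\lambda^k|=\frac12$, this gives
\[
\max\left(\tfrac\varepsilon2|v_1|,\ \tfrac\varepsilon4|v_2|\right)\leq1+4M+o(1)|v| .
\]
Hence $|v|\leq C$ for large $k$. By the maximum principle, $|f^k|\leq C$ on each disc $r_k\D\zeta_j$.

In particular $|f^k(0)|\leq C$, so the $f^k$ form a normal family. Since $g^k\to g$, a limit $f$ is a solution for $g$ with $\|f\|_{\mathcal B}\leq M$ and $|f|\leq C$ on $\D\zeta_1\cup\dots\cup\D\zeta_m$. Let $m\to\infty$ along a dense sequence of directions, and take one more normal limit.
\end{proof}

The uniform bound $M$ comes for free. Let $\mathcal X$ be the closure of $\Hol(\B,U')$ under locally uniform convergence. It is a compact metrizable space, and its elements satisfy $\frac18\leq|g|\leq1$. Let $E_M$ be the set of $g\in\mathcal X$ that have a solution with $\|f\|_{\mathcal B}\leq M$.

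\begin{lemma}\label{baire}
If every $g\in\mathcal X$ has a solution in the Bloch space, then some $E_M$ is dense in $\mathcal X$.
\end{lemma}

\begin{proof}
By Baire's theorem some $\overline{E_M}$ has nonempty interior. This set is invariant under automorphisms of $\B$.

Let $e=(1,0)$. The regular maps $g\in\Hol(\B,U')$ with $g(e)=x_0$ are dense in $\mathcal X$. Indeed, by Lemma \ref{cutoff} any regular $g$ is the limit as $\kappa\downarrow0$ of the regular maps
\[
x_0+\chi\left(\frac{1-z_1}{1+\kappa-z_1}\right)(g-x_0).
\]
Take two such maps $g$ and $\widetilde g$, with $g$ in the interior of $\overline{E_M}$, and put
\[
g^t=g+\widetilde g\circ\varphi_{te}-x_0 .
\]
As $t\uparrow1$, we have $\varphi_{te}\to e$ uniformly outside any neighborhood of $e$. So at each point one of $g$ and $\widetilde g\circ\varphi_{te}$ is close to $x_0$, and $g^t\in\Hol(\B,U')$ for $t$ near $1$. Moreover $g^t\to g$ and $g^t\circ\varphi_{te}\to\widetilde g$. The first limit shows that $g^t\in\overline{E_M}$ eventually, and the second then shows that $\widetilde g\in\overline{E_M}$.
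\end{proof}

\section{Extremal Values on Complex Lines}

\begin{proposition}\label{nocorona}
There is no constant $C$ such that every $g\in\Hol(\B,U)$ has a solution with $|f|\leq C$.
\end{proposition}

Throughout this section we suppose that such a $C$ exists, and we call the elements of $\Hol(\B,U)$ \emph{data}. We show that, on lines where $g$ takes a constant value in $V$, the function $\operatorname{Re}(f_1g_1)$ can be made to depend only on that value. The discs \eqref{discs} then give a contradiction.

\subsection{Admissible functions}

For a datum $g$ and $y\in V$, let $Z_y(g)$ be the union of the lines on which $g\equiv y$. Given $F\subset V$ and $d:F\to[-C,C]$, let $\Sol_d(g)$ be the set of functions $u=\operatorname{Re}(f_1g_1)$ such that $f$ is a solution for $g$, $|f|\leq C$, and
\[
u=d(y)\quad\text{on }Z_y(g)\quad\text{for every }y\in F .
\]
These functions are pluriharmonic and bounded by $C$. We call $d$ \emph{admissible} if $\Sol_d(g)\neq\emptyset$ for every datum $g$. By our supposition, the empty function is admissible. We will use two properties repeatedly.

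\begin{enumerate}
\item[(S1)] For every automorphism $\Phi$, we have $\Sol_d(g\circ\Phi)=\{u\circ\Phi:u\in\Sol_d(g)\}$.
\item[(S2)] Let $g^\nu\to g$ be data. Suppose either that $g^\nu=g$ on $Z_y(g)$ for all $y\in F$, or that $g^\nu(z)=g(r_\nu z)$ with $r_\nu\uparrow1$. Then every sequence $u_\nu\in\Sol_d(g^\nu)$ has a subsequence converging to an element of $\Sol_d(g)$. In particular, $\Sol_d(g)$ is compact.
\end{enumerate}

The first holds because automorphisms preserve lines. The second follows from Montel's theorem, since in both cases each point of $Z_y(g)$ is a limit of points of $Z_y(g^\nu)$.

\subsection{Prescribing one more value}

Fix a \emph{finite} set $F\subset V$, an admissible $d$ on $F$, and $x\in V\setminus F$. Write $\Sol=\Sol_d$. A \emph{test} is a datum $Y$ such that $Y-x$ is divisible by $z_2^4$; the constant $x$ is an example. Define
\begin{equation}\label{tau}
\tau=\sup_{Y\text{ a test}}\ \min_{u\in\Sol(Y)}u(0)\in[-C,C].
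\end{equation}
This number has two complementary properties.

\begin{enumerate}
\item[(T1)] If $g$ is a datum, $g-x$ vanishes to order at least four on a line $L$, and $p\in L$, then some $u\in\Sol(g)$ has $u(p)\leq\tau$.
\item[(T2)] For each $t<\tau$ there is a regular test $Y$ with $u(0)>t$ for all $u\in\Sol(Y)$.
\end{enumerate}

Property (T1) follows from \eqref{tau} and (S1). For (T2), take a test for which the minimum in \eqref{tau} exceeds $t$. By (S2), the same is true of its dilates with $r$ near $1$.

\begin{lemma}\label{rigid}
Let $\Sigma=L_0\cup\dots\cup L_m$ be a connected union of distinct lines. Let $g$ be a datum such that $g-x$ vanishes on $\Sigma$, and vanishes to order at least four on $L_0$. Then some $u\in\Sol(g)$ equals $\tau$ on $\Sigma$.
\end{lemma}

\begin{proof}
For $r<1$ near $1$, the datum $g(rz)$ and the lines $r^{-1}L_i\cap\B$ satisfy the same hypotheses. These lines have disjoint boundary circles, because the underlying affine lines have only finitely many intersection points. By (S2) we may therefore assume that $g$ is regular and that the circles $\partial L_i$ are disjoint.

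Fix $p\in L_0$ and $t<\tau$, and take $Y$ from (T2). We will insert a copy of $Y$ at every point of a net in $\Sigma$.

\smallskip
\emph{The perturbed datum.} Let $\ell$ be an affine function defining $L_0$. Let $\Theta$ be a polynomial on $\C^2$ with $\Theta(x)=1$ and $\Theta=0$ on $F$. Apply Lemma \ref{net} with a small $\eta$, and for $a\in A$ put
\[
Y_a=Y\circ\Phi_a,\qquad\theta_a=\Theta(Y_a),\qquad
m_a=\begin{cases}\Theta(g),&a\in A_0,\\ \Theta(g)\,\ell^4/\ell(a)^4,&a\notin A_0.\end{cases}
\]
In what follows, implied constants are independent of $\eta$ and $a$. Since $Y$ is a regular test,
\[
|Y_a-x|+|1-\theta_a|=O(\rho_a).
\]
For small $\eta$, property (b) then shows that $|\theta_a|\geq\frac12$ outside $\Omega_a$. Since $\ell$ has no zero on $\partial L_1\cup\dots\cup\partial L_m$, the $m_a$ are uniformly bounded and uniformly Lipschitz. We have $m_a(a)=1$ and $g(a)=x$, so (a) gives
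\[
|m_a-1|+|g-x|=O(\eta)\quad\text{on }\Omega_a .
\]
Define $g^\eta=x+P/Q$, where
\begin{equation}\label{glue}
P=g-x+\sum_{a\in A}\frac{m_a(Y_a-x)}{\theta_a},\qquad
Q=1+\sum_{a\in A}\frac{m_a(1-\theta_a)}{\theta_a}.
\end{equation}
By (b), these series are meromorphic in $\B$. At points outside $\bigcup_a\Omega_a$ they are holomorphic, with
\[
P=g-x+O(\eta),\qquad Q=1+O(\eta).
\]
On $\Omega_a$, the functions $\theta_aP$ and $\theta_aQ$ are holomorphic, with
\[
\theta_aP=Y_a-x+O(\eta),\qquad
\theta_aQ=\theta_a+m_a(1-\theta_a)+O(\eta)=1+O(\eta).
\]
Thus for small $\eta$ the map $g^\eta$ is holomorphic in $\B$, and
\begin{equation}\label{approx}
g^\eta=g+O(\eta)\ \text{ off }\bigcup_a\Omega_a,\qquad
g^\eta=Y_a+O(\eta)\ \text{ on }\Omega_a .
\end{equation}
Since $g$ and $Y$ are regular, $g^\eta$ is a datum for small $\eta$. It also has three exact properties.

\begin{enumerate}
\item[(i)] $g^\eta=g$ on $g^{-1}(F)$. At such a point every $m_a$ vanishes, so the point lies in no $\Omega_a$, and $P=g-x$, $Q=1$.
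\item[(ii)] $g^\eta=Y_a$ on $Y_a^{-1}(F)$. At such a point $\theta_a=0$, so the point lies in $\Omega_a$, and $\theta_aP=m_a(Y_a-x)$, $\theta_aQ=m_a$.
\item[(iii)] $g^\eta-x$ is divisible by $\ell^4$. This is because $g-x$ and every $m_a(Y_a-x)$ are divisible by $\ell^4$.
\end{enumerate}

\smallskip
\emph{The lower bound on the net.} We claim that for all sufficiently small $\eta$,
\begin{equation}\label{force}
u(a)>t\qquad\text{for all }u\in\Sol(g^\eta)\text{ and all }a\in A .
\end{equation}
Otherwise there are $\eta_\nu\to0$, points $a_\nu$ of the corresponding nets, and $u_\nu\in\Sol(g^{\eta_\nu})$ with $u_\nu(a_\nu)\leq t$. The data $g^{\eta_\nu}\circ\Phi_{a_\nu}^{-1}$ converge to $Y$ by \eqref{approx}, since $\Phi_a(\Omega_a)\supset(1-\eta)\B$. They agree with $Y$ on $Y^{-1}(F)$ by (ii). Then (S1) and (S2) give $u\in\Sol(Y)$ with $u(0)\leq t$, contrary to the choice of $Y$.

\smallskip
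\emph{Conclusion.} By (iii) and (T1) there is $u_\eta\in\Sol(g^\eta)$ with $u_\eta(p)\leq\tau$. By \eqref{force} and (c), we have $u_\eta\geq t$ on $\Sigma$. As $\eta\to0$ the sets $\Omega_a$ leave every compact subset of $\B$, so $g^\eta\to g$. Hence (i) and (S2) give $u\in\Sol(g)$ with $u(p)\leq\tau$ and $u\geq t$ on $\Sigma$.

Let $t\uparrow\tau$. By compactness of $\Sol(g)$, we obtain $u\in\Sol(g)$ with $u(p)\leq\tau$ and $u\geq\tau$ on $\Sigma$. The minimum principle gives $u=\tau$ on $L_0$, then on every line of $\Sigma$ meeting $L_0$, and so on. Since $\Sigma$ is connected, $u=\tau$ on $\Sigma$.
\end{proof}

\begin{lemma}\label{extend}
The extension of $d$ to $F\cup\{x\}$ given by $d(x)=\tau$ is admissible.
\end{lemma}

\begin{proof}
Let $g$ be a datum. Since $\Sol(g)$ is nonempty and compact, it suffices to find $u\in\Sol(g)$ equal to $\tau$ on any given lines $L_1,\dots,L_m$, $m\geq1$, on which $g\equiv x$. By dilation and (S2) we may assume that $g$ is regular.

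For $y\in F$, the map $g-y$ is holomorphic near $\overline\B$ and not identically zero, so its zero set contains only finitely many lines. Thus $Z=\bigcup_{y\in F}Z_y(g)$ is a finite union of lines. Its closure misses each $\overline{L_i}$, because $x\notin F$. Take $b_k$ from Lemma \ref{chain} and $\chi$ from Lemma \ref{cutoff}, and put
\[
g^k=x+\chi(b_k)(g-x).
\]
For large $k$ this is a datum. It agrees with $g$ on $Z$, and $g^k\to g$. Moreover, $g^k-x$ vanishes on the connected set $H^k\cup L_1\cup\dots\cup L_m$, and vanishes to order at least four on the lines of $H^k$. Lemma \ref{rigid} gives $u_k\in\Sol(g^k)$ equal to $\tau$ on $L_1\cup\dots\cup L_m$. Now apply (S2).
\end{proof}

\subsection{Proof of Proposition \ref{nocorona}}

By Lemma \ref{extend} and induction, every finite $F\subset V$ carries an admissible function. So the set of $d\in[-C,C]^V$ with $d|_F$ admissible is nonempty. It is closed by Montel's theorem, and it decreases as $F$ increases. By Tychonoff's theorem there is $d:V\to[-C,C]$ all of whose finite restrictions are admissible. For each datum $g$, the compact sets $\Sol_{d|_F}(g)$ then have a common element. Thus $d$ itself is admissible.

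Let $\Psi=(\Psi^1,\Psi^2):\D\to U$ be holomorphic. The datum $g(z)=\Psi(z_1)$ is constant on each line $\{z_1=\lambda\}$. Choose $u\in\Sol_d(g)$ and put $v(\lambda)=u(\lambda,0)$. Then $v$ is harmonic in $\D$ and $|v|\leq C$. Since $f_1g_1+f_2g_2=1$, we have
\begin{equation}\label{universal}
v=d\circ\Psi\ \text{ on }\Psi^{-1}(V),\qquad
v=0\ \text{ where }\Psi^1=0,\qquad
v=1\ \text{ where }\Psi^2=0 .
\end{equation}

Fix $|\mu|<\frac1{40}$, and apply this to the disc $\lambda\mapsto\left(\frac12(\mu-\frac12),\frac{\lambda}{80}\right)$, which lies in $V$. We find that $y_2\mapsto d\left(\frac12(\mu-\frac12),y_2\right)$ is harmonic for $|y_2|<\frac1{80}$ and equals $1$ at $y_2=0$. By the mean value property,
\begin{equation}\label{mean}
\lim_{k\to\infty}\frac1k\sum_{\omega^k=1}d(\Psi_\omega(\mu))=1,\qquad|\mu|<\tfrac1{40}.
\end{equation}

Now let $v_\omega$ be a function satisfying \eqref{universal} for the disc $\Psi_\omega$. The averages $\frac1k\sum_{\omega^k=1}v_\omega$ are harmonic in $\D$ and bounded by $C$. They vanish at $\frac12$, because $\Psi_\omega^1(\frac12)=0$. By \eqref{mean}, they tend to $1$ on $\{|\mu|<\frac1{40}\}$. A normal limit is therefore a harmonic function on $\D$ that equals $1$ near $0$ and vanishes at $\frac12$. This is impossible. \qed

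\section{Proof of Theorem \ref{main}}

Suppose that every $g\in\mathcal X$ has a solution in the Bloch space. By Lemma \ref{baire}, the hypothesis of Proposition \ref{bloch} holds for some $M$, with $W=U$, $W'=U'$ and $\varepsilon=\frac1{80}$. Its conclusion contradicts Proposition \ref{nocorona}. So some $g\in\mathcal X$ has no Bloch solution. Since $\frac18\leq|g|\leq1$, this proves the theorem for $n=2$.

For $n>2$, regard $g$ as a function of $(z_1,z_2)$ on $\B_n$. A Bloch solution on $\B_n$ would restrict to one on $\B_2\times\{0\}$. Finally, $BMOA(\B_n)$ is contained in the Bloch space. \qed

\begin{remark}\label{gap}
The solution proposed in \cite{CSW} is $f=\Omega_0^1h-\Lambda_g\Gamma_0^2$, where $\Gamma_0^2$ solves a $\overline\partial$ equation and $\Lambda_g$ is contraction with $g$. The gap appears to be in inequality (4.5) of the arXiv version, whose verification is left to the reader. That inequality is transferred from an $L^2$ estimate in \cite{CSW2}, on the ground that certain positive operators are also bounded on a space of Carleson densities. Those operators account for the integral kernels, but not for the contraction. When the derivative falls on $g$, one needs
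\[
|\Lambda_{\partial g}\Gamma_0^2|^2(1-|z|^2)\,dV
\]
to be a Carleson measure. The corresponding $L^2$ bound reflects the fact that bounded holomorphic functions multiply $H^2$. The Carleson bound is a multiplier condition for $BMO$, which bounded holomorphic functions need not satisfy. The estimates of \cite{AnCa} keep this last multiplication, and do not conflict with Theorem \ref{main}.
\end{remark}

\section{A Generalization}

Theorem \ref{main} refutes Statement A for $n\geq2$ and $\delta\leq\frac18$. The remaining values $\delta<1$ can be reached by quoting \cite[Theorem 1.1]{PWY}, which we have not used so far. That theorem provides, for each $\delta<1$, a pair $g\in H^\infty(\B_2)^2$ with $\delta<\inf|g|\leq\sup|g|<1$ and no bounded solution. Let $W'=\{\delta<|y|<1\}$, and let $W$ be a sufficiently thin neighborhood of $g(\B_2)$. Statement A for this $\delta$, in any dimension $n\geq2$, would give the hypothesis of Proposition \ref{bloch} by restriction to $\B_2$. This would produce a bounded solution for $g$.

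The paper \cite{CSW} also states a theorem and a conjecture for multipliers of the Besov--Sobolev spaces $B_p^\sigma(\B_n)$, namely its Theorem 5 and Conjecture 1. For $p=2$ and $\sigma=\frac n2$, the multiplier algebra is $H^\infty(\B_n)$ and both solution spaces are $BMOA(\B_n;\ell^2)$. By Theorem \ref{main}, both assertions fail for these parameters when $n\geq2$. We make no claim about other values of $p$ and $\sigma$.

\end{document}
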